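\documentclass[12pt]{amsart}
\usepackage[a4paper,textwidth=450pt,textheight=675pt,marginratio=1:1]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand\O{\mathcal O}
\newcommand\C{\mathbb C}
\newcommand\Q{\mathbb Q}
\newcommand\Z{\mathbb Z}
\newcommand\LL{\mathbb L}
\newcommand\cA{\mathcal A}
\newcommand\cE{\mathcal E}
\newcommand\fA{\mathfrak A}
\newcommand\fF{\mathfrak F}
\newcommand\fM{\mathfrak M}
\newcommand\fN{\mathfrak N}
\newcommand\fT{\mathfrak T}
\newcommand\fY{\mathfrak Y}
\newcommand\sfZ{\mathsf Z}
\newcommand\sfS{\mathsf S}
\newcommand\sfQ{\mathsf Q}
\newcommand\ii{\mathrm i}
\newcommand\vir{\mathrm{vir}}
\newcommand\red{\mathrm{red}}
\newcommand\BPS{\mathrm{BPS}}
\newcommand\SL{\mathrm{SL}}
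\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\mC}{mC}
\DeclareMathOperator{\vd}{vd}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title[Self-dual twisted sheaves and $S$-duality]{Self-dual twisted sheaves and $\mathrm{Spin}(N)$ Vafa-Witten theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jiang and Kool proved the $S$-duality conjecture on $K3$ surfaces for $\mathrm{SU}(r)$ and $\mathrm{SU}(r)/\Z_r$ with $r$ prime. We prove it on $K3$ surfaces in types $B_n$, $C_n$ and $D_n$, for every 't Hooft flux and every polarization. This covers all global forms of these groups, including the dual pairs $\mathrm{Spin}(2n+1)$, $\mathrm{Sp}(n)/\Z_2$ and $\mathrm{Spin}(2n)$, $\mathrm{SO}(2n)/\Z_2$, and the half-spin groups.

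We define the partition functions as virtual counts of self-dual complexes of twisted sheaves and find them in closed form. To separate the fluxes we contract $(-2)$-curves, which exhibits the partition functions as values of Jacobi forms at half-periods.
\end{abstract}
\maketitle

\section{Introduction}

The $S$-duality conjecture of C.~Vafa and E.~Witten \cite{VW} compares instanton counts for Langlands dual groups. Let $S$ be a simply connected complex projective surface and $G$ a simple group of adjoint type. A $G$-bundle on $S$ has a 't Hooft flux $w\in H^2(S,\pi_1G)$, and each flux should have a partition function $\sfZ_w(\tau)$. The conjecture says that $\tau\mapsto-1/\tau$ turns the vector $(\sfZ_w)_w$ into the finite Fourier transform of the corresponding vector for the dual root system; see \cite{Wu} for the non-simply laced case. Summing over subgroups of fluxes gives the duality for every group isogenous to $G$.

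Y.~Jiang and M.~Kool \cite{JK} computed all $\sfZ_w$ for $K3$ surfaces and $G=\mathrm{SU}(r)/\Z_r$ with $r$ prime, and deduced the conjecture in that case. Their work builds on \cite{TT,MT,Jia}. Jiang-Tseng \cite{JT} treat composite $r$, and \cite{BGJK,AKL} contain results on other surfaces. All of this is in type $A$. For some other simply laced groups, T.~Sasaki \cite{Sas} proposed formulae on $K3$ by imposing the duality. C.~Bu \cite{Bu} introduced moduli stacks of orthogonal and symplectic Higgs complexes and their motivic invariants, and S.~Schirren \cite{Sch} studied symplectic Higgs sheaves as fixed points of an involution.

We extend the theorem of Jiang-Kool, with all fluxes, to the other three classical series. The exceptional groups are not treated.

\subsection*{Partition functions}
Let $(S,H)$ be a polarized $K3$ surface and $\xi\in H^2(S,\Z)$ any class. A twisted sheaf is a weight one sheaf on the $\mu_2$-gerbe of class $\xi$ mod $2$. Let $\cA$ be the extension closure, in the derived category, of the $\mu_H$-stable twisted bundles of degree zero and the zero-dimensional twisted sheaves placed in cohomological degree one. This abelian category is preserved by $D=R\mathcal Hom(-,\O)$.

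An \emph{orthogonal} (resp.~\emph{symplectic}) object is an $E\in\cA$ with a symmetric (resp.~skew) isomorphism $E\cong DE$. Its Mukai vector has the form $(r,0,-a)$, so that $c_2(E)=r+a$. Following \cite{Bu}, we use the stacks $\fM^+(r,a)$ and $\fM^-(r,a)$ of such objects to compactify the moduli of bundles. In Section \ref{sec:int} we define $\int_{\fM^\pm}1\in\Q$ by virtual $\C^*$-localization on spaces of Higgs pairs, in the manner of Tanaka-Thomas \cite{TT}. A component on which all automorphism groups are finite contributes its orbifold Euler characteristic.

Let $\fM^{\mathrm{or}}\to\fM^+$ be the double cover given by orientations. An object of $\fM^{\mathrm{or}}$ or $\fM^-$ is a vector bundle outside a finite set. It therefore has a flux $w$, which is locally constant in families. Put $x=e^{\pi\ii\tau}$.
\begin{itemize}
\item In type $B_n$ we take $\xi=0$, so $w=w_2(E)$. Set $\sfZ^{B_n}_w=\sum_ax^{a-\frac14}\int_{\fM^{\mathrm{or}}(2n+1,a,w)}1$.
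\item In type $C_n$ we have $w=\xi$ mod $2$. Set $\sfZ^{C_n}_w=2\sum_ax^{a+\frac14}\int_{\fM^{-}(2n,a)}1$.
\item In type $D_n$ the group $\pi_1G$ is generated by $\mathfrak s=(\frac12,\ldots,\frac12)$ and $\mathfrak v=(1,0,\ldots,0)$, and $w=\xi\mathfrak s+\gamma\mathfrak v$ with $\gamma\in H^2(S,\Z_2)$. Set $\sfZ^{D_n}_w=2\sum_ax^{a-\frac14}\int_{\fM^{\mathrm{or}}(2n,a,w)}1$.
\end{itemize}
The factors $2$ remove the automorphism $-1$. In type $D_n$, the Euclidean product on coweights and the cup product define $w\cdot w'\in\Q/\Z$.

\subsection*{$K3$ surfaces}
Let $\eta$ be the Dedekind eta function, $\Delta=\eta^{24}$, and
$$
T_1=2^{12}\frac{\Delta(2\tau)}{\Delta(\tau)},\qquad T_2=\frac{\Delta(\frac\tau2)}{\Delta(\tau)},\qquad T_3=\frac{\Delta(\frac{\tau+1}2)}{\Delta(\tau)}.
$$
Square roots of $T_1,T_2$ are taken positive on the imaginary axis. Let $\vartheta_1,\vartheta_2,\vartheta_3$ be the even Jacobi theta functions of modulus $\tau$ vanishing at $z=\frac12,\frac\tau2,\frac{\tau+1}2$, normalized to be $1$ at $z=0$. For $z=(z_1,\ldots,z_d)$ put $g_\lambda=T_\lambda\prod_i\vartheta_\lambda(z_i)$ and
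\begin{gather*}
\Phi_2(p,\tau,z)=\exp\Big(-\frac12\sum_{m\text{ odd}}\sum_{e\geq1}\frac{p^{me}}{me}\sum_{b=0}^{e-1}g_2\big(\tfrac{m\tau+2b}{e},mz\big)\Big),\\
\Phi_1(p,\tau,z)=\Phi_2\big(pe^{-\pi\ii\sum z_i^2/\tau},-\tfrac1\tau,\tfrac z\tau\big),\qquad \Phi_3(p,\tau,z)=\Phi_2(p,\tau+1,z).
\end{gather*}
Here and below $m>0$. We define power series in $p^2$ with constant term $1$ by
$$
P_\lambda=\frac{\Phi_\lambda(p)+\Phi_\lambda(-p)}2,\quad \Pi=\frac{\Phi_2(-p)^2-\Phi_2(p)^2}{2pg_2},\quad A_0=\sqrt{\frac{P_1P_2P_3}{\Pi}},\quad A_\lambda=\frac{P_\lambda}{A_0}.
$$
For disjoint finite sets $I,J$, let $A_\lambda[J,I]$ be the series $A_\lambda$ in the variables $(z_i)_{i\in I\cup J}$ after the substitution
$$
p\mapsto px^{|J|/4},\qquad z_i=\tfrac\tau2\ \ (i\in J),\qquad z_i=\tfrac12\ \ (i\in I).
$$
Choose pairwise orthogonal classes $C_1,\ldots,C_5\in H^2(S,\Z)$ of square $-2$ which span a primitive sublattice. They need not be algebraic. Write $C_I=\sum_{i\in I}C_i$.

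\begin{theorem}\label{mainthm}
Let $(S,H)$ be any polarized $K3$ surface and let $I,J\subset\{1,\ldots,5\}$ be disjoint with $|J|\neq1$. For all $n\geq1$,
\begin{align*}
\sum_w(-1)^{w\cdot C_I}\,\sfZ^{B_n}_w&=2^6\,\eta^{-3}\,T_1^{-1/2}\ \mathrm{Coeff}_{p^{2n}}A_1[\varnothing,I],\\
\sfZ^{C_n}_{C_J}&=2\,\eta^{-3}\,T_2^{-1/2}\ \mathrm{Coeff}_{p^{2n}}A_2[J,\varnothing],\\
\sum_\gamma(-1)^{\gamma\cdot C_I}\,\sfZ^{D_n}_{C_J\mathfrak s+\gamma\mathfrak v}&=4\,\eta^{-3}\ \mathrm{Coeff}_{p^{2n}}A_0[J,I]\qquad(n\geq2).
\end{align*}
\end{theorem}

These formulae determine the partition function of every flux (Section \ref{sec:Sdual}), and they lead to the duality.

\begin{theorem}\label{maincor}
For any polarized $K3$ surface, the series $\sfZ^{B_n}_w$, $\sfZ^{C_n}_w$ and $\sfZ^{D_n}_w$ are holomorphic on the upper half plane. For every flux $w$ they satisfy
\begin{align*}
\sfZ^{C_n}_w(-1/\tau)&=2^{-5}\,(\tau/\ii)^{-3/2}\sum_{w'}(-1)^{w\cdot w'}\,\sfZ^{B_n}_{w'}(\tau),\\
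\sfZ^{B_n}_w(-1/\tau)&=2^{-17}(\tau/\ii)^{-3/2}\sum_{w'}(-1)^{w\cdot w'}\,\sfZ^{C_n}_{w'}(\tau),\\
\sfZ^{D_n}_w(-1/\tau)&=2^{-22}(\tau/\ii)^{-3/2}\sum_{w'}e^{2\pi\ii\,w\cdot w'}\,\sfZ^{D_n}_{w'}(\tau).
\end{align*}
\end{theorem}

For $w=0$, the second line relates $\mathrm{Spin}(2n+1)$ to $\mathrm{Sp}(n)/\Z_2$, and the third relates $\mathrm{Spin}(2n)$ to $\mathrm{SO}(2n)/\Z_2$.

\begin{remark}
The weight and the constants reflect how $\cA$ counts pointlike instantons. Let $\sfZ_w$ be the rank $2$ function of \cite{JK}. Expanding to order $p^2$ gives
$$
\sfZ^{C_1}_w=\eta^{-3}T_2^{-1/2}\,\frac{\Delta(\tau/2)^2}{\Delta(\tau)}\,\sfZ_w(\tau/2),\qquad
\sfZ^{B_1}_w=2^6\eta^{-3}T_1^{-1/2}\,\frac{\Delta(2\tau)^2}{\Delta(\tau)}\,\sfZ_w(2\tau).
$$
So the case $n=1$ of Theorem \ref{maincor} is the case $r=2$ of the theorem of Jiang-Kool.
\end{remark}

\subsection*{Method}
Orthogonal and symplectic objects are the fixed points of $D$ on the stack of all objects of $\cA$. A Lefschetz formula gives the product of the two generating series. Its second derivative in the variable of the $\chi_y$-genus gives a differential equation which separates them. This is an equivariant form of the identities of Libgober-Wood \cite{LW} and Salamon \cite{Sal}.

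The class $w_2$ is invisible in the Mukai vector, and this is the main difficulty. After contracting a $(-2)$-curve $C$, the number $w_2\cdot C$ can be read from the holonomy at the orbifold point. We therefore solve the problem on $K3$ orbifolds first. There the equations are overdetermined, and this forces the solution to be modular.

\section{Moduli space}

\subsection{Categories with duality}\label{sec:cat}

We write $\langle\ ,\ \rangle$ for the Mukai pairing and $\delta$ for the class of $\O_{\mathrm{pt}}[-1]$. The category $\cA$ consists of the semistable objects of phase $0$ for a Bridgeland stability condition. It has finite length, and its simple objects are the stable bundles and the shifted points \cite{Bri,Huy}. The derived stack $\fM_v$ of objects of class $v$ is of finite type and $0$-shifted symplectic, and it has a proper good moduli space $X_v$ \cite{Tod,AHH,Hal}.

\subsection*{Models}
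All calculations take place on one $K3$ surface $S$. Its N\'eron-Severi group is an orthogonal sum $\Z H_0\oplus\Z C_1\oplus\cdots\oplus\Z C_5$, with $H_0$ big and nef and the $C_i$ disjoint $(-2)$-curves. It exists by surjectivity of the period map.

Let $I,J\subset\{1,\ldots,5\}$ be disjoint and $d=|I|$. Contract the curves $C_i$, $i\in I$, and regard the result as an orbifold with $d$ points $B\mu_2$. Take $\xi=C_J$ and a polarization $H=NH_0-\sum_{i\notin I}n_iC_i$ of the orbifold, with $\sum_Jn_i$ odd if $J\neq\varnothing$. The \emph{model} $(J,I)$ is the category $\cA$ of this orbifold, with its duality $D$.

Tensoring by $\O(\xi/2)$ and the McKay equivalence embed $\cA$ in the untwisted category $D^b(S)$, again as the objects of phase $0$ of a stability condition \cite{Bri,LR}. We normalize so that the $i$th orbifold point with its non-trivial character, placed in degree one, becomes $\sfS_i=\O_{C_i}(-1)[-1]$. Nearby stability conditions are geometric, given by ample classes near $H$.

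\begin{lemma}\label{basic}
In the model $(J,I)$ the following hold.
\begin{enumerate}
\item The duality $D_S=R\mathcal Hom(-,\O_S(\xi))$ is $D$ followed by the inverse spherical twists in the $\sfS_i$.
\item The $D$-invariant lattice $L$ consists of the integral vectors $v=e^{\xi/2}(r,0,-a)+\sum_{i\in I}k_iv(\sfS_i)$, and $v^2/2=ra-|k|^2$. Every object satisfies $v(E)+v(DE)\in2L$.
\item Put $\ell(v)=r+2a+\sum_ik_i$. Then $\fM^\pm_v$ has virtual dimension $v^2/2\mp\ell(v)$.
\item Symplectic objects have $r$ even. If $J=\varnothing$, orthogonal objects have $r+a$ even.
\end{enumerate}
\end{lemma}
\begin{proof}
Near $C_i$, the McKay equivalence is given by the tilting bundle $\O\oplus\mathcal L^{-1}$ with $\deg\mathcal L|_{C_i}=1$. The duality $D$ fixes both summands. The inverse twist fixes $\O$ and sends $\mathcal L^{-1}$ to $\mathcal L^{-1}(-C_i)\cong\mathcal L$. So the two functors in (1) agree on the tilting bundle, compatibly with their identification away from the curves. This gives (1) and the description of $L$.

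All algebraic classes have even degree on each $C_i$. If $J\neq\varnothing$, the condition on $H$ forces all objects to have even rank. The rest of (2) follows.

The tangent complexes of $\fM^\pm$ are $R\Gamma(\Lambda^2E)[1]$ and $R\Gamma(\Sym^2E)[1]$. So (3) holds for the linear function $-\frac12\chi(\Sym^2E-\Lambda^2E)$. By Riemann-Roch this equals $r+2a$ when $k=0$. Koszul resolutions show that the zero-dimensional simple objects are symplectic, so it equals $1$ on the rigid object $\sfS_i$.

For (4), the generic fibre of a symplectic object is symplectic. If $J=\varnothing$ and $E$ is orthogonal, Serre duality makes $H^1(E)$ symplectic, so $\chi(E)=r-a$ is even.
\end{proof}

We write $e^v=p^rx^a\prod s_i^{k_i}$ and order monomials lexicographically by $(r,a,k)$. The classes of self-dual objects lie in the monoid $L_+$ generated by the positive $v\in L$ with $v^2\geq-2$.

\subsection*{Presentations}
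Fix $v$. Choose a stable bundle $K\in\cA$ of larger rank and large $c_2$, containing both characters at each orbifold point. Then $V=\Ext^1(K,-)$ is exact and faithful on subquotients of objects of class $v$. The frame bundle of $V\oplus D^*V$ presents $[\fM_v/\Z_2]$ as the quotient, by a reductive group, of a space affine over $X_v$.

A \emph{sector} is a component of the stack of pairs $(E,b)$, where $b\colon E\cong DE$ and $b^{-1}\circ Db$ has a given finite order. Decomposing into eigenspaces identifies it with a component of a product $\fM^+\times\fM^-\times\prod_j\fM_{v_j}$. By Luna's theorem, its good moduli space is finite over $X_v$.

In a model, $X_v$ is projective. Indeed, the Bayer-Macr\`i class \cite{BM} is strictly nef on $X_v$. It is semiample on the products of moduli spaces for nearby generic stability conditions, and these cover $X_v$. So the Nakai-Moishezon criterion applies.

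Hence there is an equivariant affine bundle $X'\to X_v$ with $X'$ affine. Its pull-back lifts to the derived stack, because the obstructions lie in higher coherent cohomology. Over an affine good moduli space, a quasi-smooth quotient stack is the derived zero locus of a section $\sigma$ of a vector bundle $\cE$ on a smooth quotient stack $\mathfrak B$ (see \cite{Hal}). We call this $\Z_2$-equivariant presentation \emph{the chart}. Passing to it changes neither cohomology nor $K$-theory.

\subsection{Higgs pairs and virtual integrals}\label{sec:int}

Let $\fY$ be one of the stacks $\fM_v$ or $\fM_v^\pm$, a finite \'etale cover of one, or a product of such. Points of the classical truncation $\fN$ of $T^*[-1]\fY$ are Higgs pairs $(E,\phi)$ with $\phi\in\mathrm{Lie}\,\mathrm{Aut}(E)$. Let $\C^*$ scale $\phi$, and let $t=e^{-\hbar}$ be the character of linear functions of $\phi$. The good moduli space $N$ of $\fN$ has proper fixed locus.

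We remove stabilizers with flags, as in \cite{Moc,Liu}. Let $\pi\colon\fF\to\fY$ be a fibre product of complete flag bundles of vector bundles whose sum is faithful. Let $\theta$ be a $\pi$-ample rational combination of the tautological line bundles, and let $\fA^\theta\subset\fN\times_\fY\fF$ be its semistable locus relative to $N$.

The stabilizer of a closed point of $\fA^\theta$ is reductive and preserves the flags. So it embeds in the torus acting on the tautological lines, and $\theta$ vanishes on its identity component. Only finitely many subtori occur. Hence for generic $\theta$ the stack $\fA^\theta$ is Deligne-Mumford and proper over $N$. Whenever this holds we call $(\fF,\theta)$ a \emph{rigidification}. As an open substack of $T^*[-1]\fF$, the stack $\fA^\theta$ has a symmetric obstruction theory with obstruction sheaf $\Omega\otimes t^{-1}$. For $\alpha\in H^*(\fF)[\hbar]$ put
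$$
\int_{\fF,\theta}\alpha=(-1)^{\vd\fF}\int_{[(\fA^\theta)^{\C^*}]^{\vir}}\frac{\alpha}{e(N^{\vir})}.
$$

\begin{proposition}\label{integral}
There is a unique $\Q[\hbar]$-linear functional $\int_\fY$, sending $H^{2i}(\fY)$ to $\Q\hbar^i$, such that for every rigidification
$$
\int_{\fF,\theta}\alpha=\int_\fY\pi_*\big(\alpha\cdot e(T_\pi\otimes t)\big).
$$
It is multiplicative on products. It vanishes if $\fY$ has a factor $\fM_v$ with $v\neq0$.
\end{proposition}
\begin{proof}
Suppose all objects on some locus carry a given non-trivial cocharacter $\lambda$ of their automorphism group. Then $\phi\mapsto\phi+c\,d\lambda$ defines a nowhere vanishing vector field. This is a surjective invariant cosection of $\Omega\otimes t^{-1}$, so the localized integrals vanish \cite{KL}. The last assertion follows.

Next we vary $\theta$. Along a generic path, stabilizers have dimension at most one. Let $\theta_\pm$ lie on the two sides of a wall, and let $\mathcal L$ be a multiple of $\theta_+-\theta_-$. The master space \cite{Tha} is the semistable locus of a rigidification of the form $\mathbb P_\fF(\O\oplus\mathcal L)$. A second torus, with parameter $c$, scales $\mathcal L$. It acts trivially on $N$, over which the master space is proper. So the integral of $\alpha$ is polynomial in $c$.

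Localize with respect to the second torus and take the coefficient of $c^{-1}$ at $c=\infty$. The wall components contribute zero by the first paragraph. The components $\fA^{\theta_\pm}$ have normal factors $1\pm\hbar/c+O(c^{-2})$. Therefore $\int_{\fF,\theta_+}\alpha=\int_{\fF,\theta_-}\alpha$.

Now let $(\fF',\theta')$ be a second rigidification. For small $\epsilon>0$, the semistable locus of $\theta+\epsilon\theta'$ is $\fA^\theta\times_\fY\fF'$. Its obstruction theory differs from the pulled back one by the excess bundle $\Omega_{\pi'}\otimes t^{-1}$. Independence of the linearization on $\fF\times_\fY\fF'$ gives
$$
\int_{\fF,\theta}\alpha\cdot\pi'_*e(T_{\pi'}\otimes t)=\int_{\fF',\theta'}\pi_*\big(\alpha\cdot e(T_\pi\otimes t)\big).
$$
The class $\pi'_*e(T_{\pi'}\otimes t)$ is the Euler characteristic of the fibre of $\pi'$. Define $\int_\fY$ as $\int_{\fF',\theta'}$ divided by this number. Multiplicativity follows by using product rigidifications.
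\end{proof}

The next statement is the analogue of the deformation invariance in \cite{BGJK}.

\begin{proposition}\label{deform}
The partition functions are independent of $H$ and invariant under parallel transport of $w$ in polarized families. In particular, they are invariant under $O^+(H^2(S,\Z))$.
\end{proposition}
\begin{proof}
In a polarized family, the gerbe and the bundle $K$ extend \'etale locally. The stacks have relatively proper good moduli spaces \cite{BLM,AHH}. A generic $\theta$ then gives a family of spaces $\fA^\theta$ with a relative obstruction theory and proper fixed loci, so the integrals are constant.

For fixed $v$, the walls in the ample cone are locally finite. If $H'$ is close to $H$, the stack for $H'$ is the semistable locus of a determinant line bundle on the stack for $H$ \cite{BM,Hal}. Include this line bundle among the bundles defining $\fF$ and perturb it slightly. The result is a rigidification of both stacks, so the integrals agree.

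Finally, any two marked projective $K3$ surfaces in the same connected component are joined by a chain of polarized families.
\end{proof}

\subsection{BPS cohomology}\label{sec:BPS}

Fix a model, and let $\mathsf p\colon\fN_v\to N_v$ be the Higgs stack of $\fM_v$ with its good moduli space. On the chart, $\fN_v$ is the critical locus of $W=\langle\sigma,-\rangle$ on $Y=\mathrm{Tot}(\cE^\vee)$. Let $\varphi_v$ be the monodromic Hodge module of vanishing cycles for the canonical orientation \cite{Kin}. We normalize it to be $\varphi_W\Q_Y\otimes\mathsf L^{-\rk\cE}$ on the chart, where $\mathsf L=H^*_c(\C)$. Its compactly supported direct image on $\fM_v$ is $\Q$, and its cohomology is a shift of $H^{\mathrm{BM}}_*(\fM_v)$. We use the following form of cohomological integrality.

\begin{theorem}[\cite{BDIKP,DHS}]\label{PBW}
There are self-dual pure Hodge modules $\BPS_v$ of weight $0$ on $X_v$ such that symmetrized Hall multiplication is an isomorphism
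$$
\Sym\Big(\bigoplus_{v\neq0}(\BPS_v\boxtimes\Q_\C)\otimes H^*(B\C^*)\Big)\cong\bigoplus_v\mathsf p_*\varphi_v\otimes\mathsf L^{-v^2/2}.
$$
Here $X_v\times\C\subset N_v$ is the locus of scalar Higgs fields. The multiplication is twisted by a bimultiplicative sign with commutator $(-1)^{\langle v,v'\rangle}$.

Moreover, $\bigoplus\BPS_v$ is the positive half of a generalized Kac-Moody algebra. Its generators are the intersection complexes of those $X_v$ which contain simple objects, together with their images in $X_{mv}$ when $v^2=0$.
\end{theorem}

The duality reverses exact sequences and is trivial on classes modulo $2$. So $(-1)^{v^2/2}D$ is an anti-automorphism of the twisted multiplication, and the isomorphism is equivariant for it on perverse cohomology sheaves. The duality acts by $-1$ on $\C$ and on the generator $u$ of $H^*(B\C^*)$.

Put $B_v=H^*(X_v,\BPS_v)$. For $v\in L$, let $b_v(y)$ be the trace of $(-1)^{v^2/2}D$ on $B_v$, with $\gr_F^i$ weighted by $y^i$. Define
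$$
\sum_nc_d(n;y)q^n=q^{-1}\prod_{k\geq1}\frac1{(1+q^k)^{20-d}(1-q^k)^d(1+yq^k)^2(1+y^{-1}q^k)^2}.
$$
Gauss's product formula for $\sum_k(-1)^kq^{k^2}$ gives
\begin{equation}\label{gauss}
\sum_{k\in\Z}(-1)^kc_d(n-k^2;y)=c_{d-1}(n;y).
\end{equation}

\begin{proposition}\label{trace}
For every positive $v\in L$, primitive or not, $b_v(y)=-c_d(v^2/2;y)$.
\end{proposition}

The proof shows that $B_v[u]$ is tautologically generated. For one-dimensional sheaves, such a result is proved by a different method in \cite{DHKSV}.

\begin{proof}
\emph{Step 1: $B_v$ is even, of dimension $e(\Hilb^{v^2/2+1}(S))$.} By Theorem \ref{PBW}, the Poincar\'e polynomials of the $B_v$ are determined by Joyce's motivic invariants. Toda \cite{Tod} proved that these do not depend on the stability condition and agree with the invariants for Gieseker stability. For a generic polarization, $\sum_{m|v}m^{-2}e(B_{v/m})$ is minus the Joyce-Song invariant of $S\times\C$ \cite[\S6.7]{DM}. By \cite{MT} it equals $\sum_{m|v}m^{-2}e(\Hilb^{v^2/2m^2+1}(S))$. So $e(B_v)$ has the stated value, and $B_v$ is even for primitive $v$.

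For evenness in general it suffices to treat the generators in Theorem \ref{PBW}. In rank zero this is clear. If $v$ has positive rank and contains simple objects, choose $k>0$ with $v+k\delta$ primitive. Since $\langle v,\delta\rangle>0$, the bracket embeds $\mathit{IH}^*(X_v)\otimes\mathit{IH}^*(X_\delta)$ in $B_{v+k\delta}$. Hence $\mathit{IH}^*(X_v)$ is even.

\emph{Step 2: the reduced class.} The summand $B_v[u]\subset H^*(\fN_v,\varphi_v)$ is the kernel of restriction to the locus where $\phi$ has at least two eigenvalues. Indeed, the $k$-fold products in Theorem \ref{PBW} are constant along $\C^k$, so they restrict injectively for $k\geq2$. Thus $B_v[u]$ is a module over the polynomial algebra $\mathbb A$ on the K\"unneth components of the universal Chern character.

The derived determinant \cite{STV} gives a surjection $\cE\to\O$ on the chart, whose kernel $\cE_0$ contains $\sigma$. The reduced class $[\fM_v]^{\red}$ is the localized Euler class of $\cE_0$. Under dimensional reduction it comes from the Thom class of the zero section of $\cE_0^\vee$. It is therefore supported on scalar Higgs fields and lies in $B_v[u]$. It is also $D$-invariant.

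\emph{Step 3: $\mathbb A\cdot[\fM_v]^{\red}$ surjects onto $H^*(M)[u]$, where $M$ is a smooth projective moduli space of dimension $v^2+2$.} Suppose $v$ has rank $r>0$ and first Chern class $c$. On an elliptic $K3$ surface $S'$, choose $v'$ of the same rank and square, whose first Chern class $c'$ has degree coprime to $r$. Let $M$ be its moduli space.

Identify $H^*(S,\C)$ with $H^*(S',\C)$ by $e^{c'/r}\circ\iota\circ e^{-c/r}$, where $\iota$ is a graded isometry respecting the Hodge decompositions. This sends $v$ to $v'$, fixes $\delta$, and identifies the two algebras $\mathbb A$. Let $\fT$ denote stacks of slope semistable torsion free sheaves. On $S$ we take a polarization near $H$, so that $\fT_v$ is open in $\fM_v$.

Consider the derived correspondence of inclusions of colength one. It is the projectivization of a two-term complex over both $\fT_v\times S$ and $\fT_{v+\delta}\times S$ \cite{Neg,MMSV}, compatibly with determinants. By the projective bundle formula, its Hecke operator sends $f\cdot[\fT_v]^{\red}$ to $\mathcal H(f)\cdot[\fT_{v+\delta}]^{\red}$ for a universal operator $\mathcal H$ on $\mathbb A$. That formula is invariant under formal twists by line bundles, so $\mathcal H$ is the same for $v$ and $v'$.

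Suppose $f$ annihilates $[\fM_v]^{\red}$, and choose $k\gg0$ with $v+k\delta$ primitive. Then $\mathcal H^k(f)$ vanishes on the stack of stable sheaves of class $v+k\delta$ for a nearby generic polarization. By Markman's universality theorem \cite[\S2]{Obe}, a complex isometry matching two primitive Mukai vectors of positive square induces an isomorphism of cohomology rings which matches the tautological classes. So $\mathcal H^k(f)$ vanishes on $\fT_{v'+k\delta}$. On $S'$ the Hecke operator is a Heisenberg creation operator \cite{Bar}, hence injective. Therefore $f$ vanishes in $H^*(\fT_{v'})=H^*(M)[u]$, which is a quotient of $\mathbb A$ by \cite{Mar}.

In rank zero, restrict to the stack for a nearby generic stability condition. If $v^2=-2$, this stack is $B\C^*$. If $v=k\delta$, it is the stack of sheaves of length $k$, whose BPS sheaf is constant on the small diagonal. Its reduced class is non-zero, because it pulls back to $\pm c_{k-1}(\O^{[k]})\neq0$ on $\Hilb^k(S)$ \cite{Leh}. So this class generates $H^*(S)[u]$, and we take $M=S$.

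\emph{Step 4: $B_v[u]=\mathbb A\cdot[\fM_v]^{\red}\cong H^*(M)[u]$.} Put the reduced class in degree zero, and let $R(q)$ be the Poincar\'e polynomial of $B_v$ minus that of $M$. By Steps 2 and 3, $R(q)/(1-q^2)$ has non-negative coefficients. By Step 1, $R$ is even and $R(1)=0$. By self-duality $R$ is symmetric, so $R'(1)=0$. Hence $R(q)/(1-q^2)$ is a polynomial vanishing at $1$, so it is zero.

\emph{Step 5: the trace.} On generators of $\mathbb A$ of degree $2i$, the duality acts by $(-1)^i$ times its action on the Mukai lattice. For $v^2\leq0$ the formula now follows, since $M$ is a $K3$ surface, a point, or empty.

Let $v^2=2n-2>0$. By Witt's theorem and universality we may assume $M=\Hilb^n(S)$, with $D$ equal to the usual duality composed with an involution of $H^{1,1}(S)$ having $d$ eigenvalues $-1$. The usual duality multiplies $\ch_k$ of the universal sheaf by $(-1)^k$. Multiplication by a component of $\ch_k$ is a sum of products of Nakajima operators whose lengths have the parity of $k$ \cite{LQW}. So the usual duality acts on the $k$th creation operator by $(-1)^{k-1}$. The trace of $D$ on $H^*(M)$ is therefore $(-1)^nc_d(n-1;y)$.
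\end{proof}

\section{Virtual invariants}

\subsection{A Lefschetz formula}\label{sec:lef}

Fix a model. A \emph{sign function} is a locally constant map $\varepsilon\colon\bigsqcup X_v^D\to\{\pm1\}$ which is multiplicative under direct sums and equals $1$ on objects $E\oplus DE$. By the localization theorem, the class of a $\Z_2$-equivariant coherent sheaf on $X_v$ is a sum of classes supported on the components of $X_v^D$, rationally and modulo induced classes. Let $\tr^\varepsilon$ be the $\varepsilon$-weighted sum of the traces of $D$ on their Euler characteristics.

For a monodromic Hodge module with monodromy eigenspaces $\mathcal N_\alpha$, $0\leq\alpha<1$, put
$$
\mC(\mathcal N)=\sum_{\alpha,i}y^{-i-\alpha}\,[\gr^F_i\DR\mathcal N_\alpha].
$$
Thus $\mC(\Q_Y)=\Lambda_{-y}\Omega_Y$ for smooth $Y$. This class commutes with proper direct images \cite{Sai} and external products.

Let $b_v^\varepsilon(y)=(-1)^{v^2/2}\tr^\varepsilon\mC(\BPS_v)$, so that $b^1_v=b_v$. Define the linear operator $\sfQ$ by $\sfQ e^v=(-1)^{v^2/2}e^v$, and put
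$$
F^\varepsilon(y)=\exp\Big(\sum_{m\text{ odd}}\ \sum_{0\neq v\in L_+}\frac{2\,b_v^\varepsilon(y^m)}{(y^{m/2}+y^{-m/2})^2}\,\frac{e^{mv}}m\Big).
$$

\begin{theorem}\label{lefschetz}
Let $\kappa(v,v')=\frac1{12}\big(v^2+v'^2+\ell(v)-\ell(v')\big)+\frac12\langle v,v'\rangle$. Then
$$
\sfQ F^\varepsilon(e^\hbar)=\sum_{v,v'}e^{v+v'}\big(1+\kappa(v,v')\hbar^2\big)\int_{\fM^+_v\times\fM^-_{v'}}\varepsilon\ +\ O(\hbar^3).
$$
\end{theorem}

Step 3 of the proof is an instance of the agreement between Hodge theoretic and $K$-theoretic invariants discussed in \cite{NO,Des}.

\begin{proof}
\emph{Step 1: the Higgs stack.} The simple constituents of all Hodge modules below are equivariant for a finite cover of $\C^*$. Since this group is connected, the equivariant structure is unique. For such a class $\mathcal N$ on $N_v$, push $\mC(\mathcal N)$ forward to $X_v$ and apply $\tr^\varepsilon$. The result is a finite sum of powers of $y$, with coefficients rational in a root of $t$. Let $\Psi(\mathcal N)$ be its value at $t=y^{-1}$.

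We extend $\Psi$ to quotient stacks over $N_v$ by compactly supported direct image. For a quotient by a connected group this means dividing by the class of the group, so the new denominators depend only on $y$.

The constant sheaf on the line of scalar Higgs fields has character $(1-yt)/(1-t)$, which vanishes at $t=y^{-1}$. Its $D$-twisted character is $(1+yt)/(1+t)=2y/(1+y)$. The $D$-twisted character of $H_c^*(B\C^*)$ is $1/(1+y)$. Apply the identity $\tr(D|\Sym)=\exp\sum_m\tr(D^m)/m$ to the compactly supported form of Theorem \ref{PBW}. The terms with $m$ even vanish, so
$$
\sum_vy^{-v^2/2}\,\Psi(\varphi_v)\,e^v=\sfQ F^\varepsilon(y).
$$

\emph{Step 2: removing unstable points.} Let $\fF\to\fM_v$ be the flag bundle of $V\oplus D^*V$. Take $\theta$ generic and put $\fA=\fA^\theta$. Then $D$ acts on $\fA$. Let $P(y)$ be the Hodge polynomial of the flag variety. We claim that $\Psi(\varphi_\fA)=P(y)\Psi(\varphi_v)$.

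The difference is a sum over the $D$-invariant Kempf-Ness strata of the unstable locus. Let $\mathfrak Z$ be the centre of such a stratum, with cocharacter $\lambda$. By the integral identity \cite{KPS}, the compactly supported direct image of $\varphi$ from the stratum to $\mathfrak Z$ is a shift of the pull-back of an external product of the $\varphi_{v_j}$. Each factor is invariant under adding scalars to the Higgs field. So this complex is invariant under $\phi\mapsto\phi+c\,d\lambda$.

The function $\tr(\phi\,d\lambda)$ splits the good moduli space of $\mathfrak Z$ equivariantly as $Z_0\times\C$, with $D$ acting trivially on $\C$. This space is proper over $N_v$, and our class on it is pulled back from $Z_0$. So the contribution of the stratum contains the factor $1-yt$ and vanishes.

\emph{Step 3: the virtual structure sheaf.} We claim that, at $t=y^{-1}$ and after push-forward to $X_v$,
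\begin{equation}\label{ovir}
\mC(\varphi_\fA)=(-y)^{\vd\fF}\det\LL_\fF\otimes\O_\fA^{\vir}.
\end{equation}
Passing to the chart multiplies both sides by the invertible series $\Lambda_{-y}\Omega_{X'/X_v}$. So we may assume that $\fA$ is the critical locus of $W$ on a smooth Deligne-Mumford stack $Y$, open in the total space of $\cE^\vee$. The right side of \eqref{ovir} is then $y^{-\rk\cE}$ times the class of the complex $(\Omega^i_Y\otimes y^i,dW\wedge)$, supported on $\fA$.

Let $\mathcal G=\O_Y[\partial]$ be the direct image of $\O_Y$ under the graph of $W$ in $Y\times\C$, where $\partial=\partial/\partial\mathsf w$. It has a Hodge filtration $F$ and a $V$-filtration, with $\partial\mathsf w-\alpha$ nilpotent on $\gr_V^\alpha$. By \cite{Sai}, $\varphi_W=\bigoplus_{0\leq\alpha<1}\gr^\alpha_V\mathcal G$, and $\partial\colon F_i\gr_V^\alpha\to F_{i+1}\gr_V^{\alpha-1}$ is bijective for $\alpha<1$.

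The element $\partial$ has character $y$. So for $k\geq0$, the complex $\gr^F_k\DR_Y\mathcal G$ is $y^k$ times the complex above. On $\gr^F\mathcal G$, the operator $\partial\mathsf w$ acts as minus the Euler vector field of $Y$. Hence $\gr^FV^1\mathcal G$ is coherent over $\gr\mathcal D_Y$, and $\gr^F_k\DR_YV^1\mathcal G$ is acyclic for $k\gg0$. The $V$-filtration on $\mathcal G/V^1\mathcal G$ now gives
$$
[\Omega^\bullet_Y\otimes y^\bullet,dW\wedge]=\sum_{0\leq\alpha<1}\sum_iy^{-i}\,[\gr^F_i\DR\gr_V^\alpha\mathcal G].
$$
Here $\C^*$ acts through its action on $\mathcal G$. The generator of this action is the Euler vector field plus $\partial\mathsf w$. So it differs from the equivariant structure of Step 1 by $t^\alpha=y^{-\alpha}$. This proves \eqref{ovir}.

\emph{Step 4: fixed points.} Apply virtual localization and the virtual Kawasaki formula \cite{Ton} to \eqref{ovir} on $[\fA/\Z_2]$. The trace of $D$ is a sum over the components $\fF^b$ of the fixed flags over the sectors. Semistability of a fixed point can be tested on the centralizer, so each $(\fF^b,\theta)$ rigidifies its sector. We obtain
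$$
y^{-\vd\fF/2}\,\Psi(\varphi_\fA)=\sum\int_{\fF^b,\theta}\varepsilon\cdot\Gamma(\LL_\fF),\qquad y=e^\hbar.
$$
The class $\Gamma$ is multiplicative. A Chern root $\beta$ of the $\omega$-eigenspace of $b$ contributes $f_\omega(\beta+\hbar)/f_\omega(\beta)$, where $f_1(\beta)=\sinh(\beta/2)/\beta$, and $f_\omega(\beta)=e^{-\beta/2}-\omega e^{\beta/2}$ for $\omega\neq1$.

By Proposition \ref{integral} and the Lefschetz formula on the flag variety, the factor $\Gamma(\Omega_\pi)$ sums to $y^{-\dim\pi/2}P(y)$. Sectors with a factor $\fM_{v_j}$ contribute zero. It remains to expand $\Gamma(\LL_\fM)$ on $\fM_v^+\times\fM_{v'}^-$.

The symplectic form makes the $\omega$- and $\omega^{-1}$-eigenspaces dual. So the linear term vanishes, as do the first Chern classes in the quadratic term. The eigenspaces $\omega=\pm1$ have ranks $\frac12(v^2+v'^2)\mp(\ell(v)-\ell(v'))$. The eigenspaces $\omega=\pm\ii$ have total rank $2\langle v,v'\rangle$. Finally, $\frac12(\log f_\omega)''(0)$ equals $\frac1{24},\frac18,\frac14$ for $\omega=1,-1,\pm\ii$. So $\Gamma(\LL_\fM)=1+\kappa(v,v')\hbar^2$ up to terms of degree at least three.
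\end{proof}

We rewrite the case $\varepsilon=1$ as a differential equation. Let $Z^\pm=\sum_ve^v\int_{\fM^\pm_v}1$ and write $F^1(e^\hbar)=F\cdot(1+\hbar^2\Lambda+\cdots)$. Define $\rho\in L_\Q$ by $\langle\rho,v\rangle=\ell(v)/4$, so that $\rho^2=(8-d)/32$. Let $\partial_p,\partial_x,\partial_i$ be the logarithmic derivatives in $p,x,s_i$, and put
$$
\square=\partial_p\partial_x-\sum_i\partial_i^2,\qquad|\nabla f|^2=\partial_pf\,\partial_xf-\sum_i(\partial_if)^2.
$$
We denote the associated bilinear form by $\nabla f\cdot\nabla f'$. Set $U=\log(Z^+Z^-)$ and $\psi=\log(e^{-2\rho}Z^+/Z^-)$. Since $\kappa=\frac1{12}(v+v')^2+\frac13\langle v-\rho,v'+\rho\rangle+\frac13\rho^2$, Theorem \ref{lefschetz} says
\begin{align}
Z^+Z^-&=\sfQ F,\label{E1}\\
|\nabla\psi|^2&=\square U+2|\nabla U|^2-6\,\frac{\sfQ(F\Lambda)}{\sfQ F}+2\rho^2.\label{E2}
\end{align}

\subsection{Stiefel-Whitney classes}\label{sec:w2}

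We compare the model $(J,I)$ with the model $(J,\varnothing)$ on its resolution, polarized by $H'=N'H-C_I$ with $N'\gg0$ odd. We work in an arbitrary bounded range of $(r,a)$ and mark objects of the second model with a tilde. Put
$$
K^+(s)=(1-s^2)^{-1/8},\qquad K^-(s)=(1+s)^{1/2}K^+(s).
$$

\begin{proposition}\label{w2}
Let $\widetilde Z^+_I=\sum_ve^v\int_{\widetilde\fM_v^+}(-1)^{w_2(E|_{C_I})}$. Then
$$
\widetilde Z^+_I\,\widetilde Z^-=\frac{Z^+(p,x,-s)\,Z^-(p,x,s)}{\prod_{i\in I}K^+(s_i)K^-(s_i)}\bigg|_{s=1}.
$$
\end{proposition}
\begin{proof}
\emph{Step 1: a sign function.} For a point of $X_v^D$, let $\varepsilon$ be $(-1)^{\sum k_i}$, evaluated on the sum of its orthogonal simple summands. In a self-dual object, the simple factors of the opposite type have even multiplicity. So by Lemma \ref{basic}(2), $\varepsilon=(-1)^{\sum k_i(v)}$ on the image of $\fM_v^+\times\fM_{v'}^-$. These images are closed and cover the fixed locus, so $\varepsilon$ is a sign function.

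By deformation of stability conditions, $\widetilde\cA$ consists of the objects of $\cA$ which are semistable of degree zero, in King's sense, for the $H'$-degree. The induced map $\widetilde X_v\to X_v$ is equivariant by Lemma \ref{basic}(1). So $\varepsilon$ pulls back to a sign function.

Zero-dimensional simple objects are symplectic, so $\varepsilon$ depends only on the factors of positive rank. Hence $\varepsilon=1$ on $\widetilde\fM^-$. For $E\in\widetilde\fM^+$ we may compute it on the reflexive extension $\overline E$ of $E|_{S\setminus C_I}$ to the orbifold. The non-trivial character has multiplicity $\langle v(\overline E),v(\sfS_i)\rangle=-2k_i$ in the fibre of $\overline E$ at the $i$th orbifold point. So $w_2(E)=k_i$ mod $2$ on its link $\mathbb{RP}^3$. Restriction from a tubular neighbourhood of $C_i$ to the link is an isomorphism on $H^2(-,\Z_2)$. Therefore $\varepsilon(E)=(-1)^{w_2(E|_{C_I})}$.

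By Theorem \ref{lefschetz} at $\hbar=0$, the left side of the proposition is $\sfQ\widetilde F^\varepsilon(1)$ and the numerator on the right is $\sfQ F^\varepsilon(1)$. The denominator is the contribution of the classes $v(\sfS_i)$. So it suffices to prove, for positive $v$ with $k=0$, that
\begin{equation}\label{string}
\widetilde b^\varepsilon_v=\sum_{k\in\Z^I}(-1)^{\sum k_i}\,b^\varepsilon_{v+\sum k_iv(\sfS_i)}.
\end{equation}

\emph{Step 2: two counts.} For a subcategory $\mathcal C$ with stacks of objects $\mathcal C_v$, put
$$
\Tr(\mathcal C)=\sum_{v=Dv}y^{-v^2/2}\tr^\varepsilon\mC[\mathcal C_v\to X_v]\,e^v,\qquad\Nm(\mathcal C)=\sum_vy^{-v^2}\chi_{y^2}(\mathcal C_v)\,e^{v+Dv}.
$$
We use compact supports, and $\chi_y(\C)=y$. The first series requires a duality on $\mathcal C$. Pushing Theorem \ref{PBW} forward to $X_v$ gives
\begin{equation}\label{trnm}
\sfQ\Tr(\cA)=\Nm(\cA)^{1/2}\exp\Big(\sum_{m\text{ odd}}\sum_v\frac{b_v^\varepsilon(y^m)}{1+y^{-m}}\,\frac{e^{mv}}m\Big),
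\end{equation}
and likewise for $\widetilde\cA$.

We write the argument for one object $\sfS$. For several, the counts multiply because the $\sfS_i$ are mutually orthogonal. Let $\cA^\flat$ be defined by $\Hom(E,\sfS)=0$, and $\cA^\circ\subset\cA^\flat$ by $\Hom(\sfS,E)=0$. By Lemma \ref{basic}(1), $D_S$ is a duality of the exact category $\cA^\flat$.

Every $E\in\cA$ is a sum $\sfS^c\oplus E_1$ with $c$ maximal. The object $E_1$ has a canonical filtration with factors $\sfS^j,E^\circ,\sfS^{j'}$, where $E^\circ\in\cA^\circ$. Given $E^\circ$, it is determined by mutually annihilating subspaces of $\Ext^1(E^\circ,\sfS)$ and its dual, of dimensions $j$ and $j'$. The automorphisms of $E$ inducing the identity on $E^\circ$ form an extension of $\mathrm{GL}(c)$ by a unipotent group of dimension $jj'+jc+j'c$.

Only strata with $j=j'$ and $v(E^\circ)\in L$ contribute to $\Tr(\cA)$. For these, $n=\dim\Ext^1(E^\circ,\sfS)$ is even. Since $D$ acts on general linear groups by outer automorphisms, the twisted class of $\mathrm{GL}(n)$ is the order of the unitary group $\mathrm U_n(\mathbb F_y)$. This is $y^{n^2}(q;q)_n$ with $q=-y^{-1}$.

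The twisted class of the variety of pairs of subspaces is thus $y^{2jn-3j^2}N_{n,j}$, where $N_{n,j}=(q;q)_n/\big((q^2;q^2)_j(q;q)_{n-2j}\big)$. Adding $2j+c$ copies of $\sfS$ changes $v^2/2$ by $(2j+c)(n-2j-c)$. So in $\Tr(\cA)$ the object $E^\circ$ has weight
$$
\sum_{j,c}N_{n,j}\,\frac{q^{c(n-2j)}}{(q;q)_c}\,s^{2j+c}=\frac1{(s;q)_\infty}\sum_jN_{n,j}\,(s;q)_{n-2j}\,s^{2j}.
$$
The prefactor is $\Tr\langle\sfS\rangle$, the series of the subcategory generated by $\sfS$. At $s=1$ the remaining sum equals $N_{n,n/2}$.

In $\cA^\flat$ we have $j'=c=0$, and $D_S$ sends the $j$-dimensional subspace to its annihilator. So only $j=n/2$ contributes, and $E^\circ$ again has weight $N_{n,n/2}$. We conclude that
\begin{equation}\label{flat}
\Tr(\cA^\flat)=\big(\Tr(\cA)/\Tr\langle\sfS\rangle\big)\big|_{s=1}.
\end{equation}

\emph{Step 3: Harder-Narasimhan filtrations.} Every object of $\cA^\flat$ has a canonical filtration with factors in $\cA_{>0}$, $\widetilde\cA$ and $\cA^\flat_{<0}$, according to the sign of the $H'$-degree. Its two steps are the smallest and largest subobjects of maximal degree. As $\sfS$ has negative degree, they lie in $\cA^\flat$, so $D_S$ reverses the filtration.

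The relevant $\Ext^2$ groups vanish by Serre duality. Hence the strata are vector bundle stacks over their graded pieces, with ranks given by the Mukai pairing. The same holds for the torsion pair $(\cA^\flat,\langle\sfS\rangle)$. At $s^2=1$ this gives
$$
\Tr(\cA^\flat)=\Tr(\widetilde\cA)\Nm(\cA_{>0}),\qquad\Nm(\cA)/\Nm\langle\sfS\rangle=\Nm(\widetilde\cA)\Nm(\cA_{>0})^2.
$$
Insert these equalities and \eqref{trnm} in \eqref{flat}. The norms cancel, and $\sfQ$ turns $s=1$ into $s=-1$. Taking logarithms and using induction on the divisibility of $v$ gives \eqref{string}.
\end{proof}

\subsection{Partition functions for $K3$ orbifolds}\label{sec:orb}

We solve \eqref{E1} and \eqref{E2} in the model $(\varnothing,I)$, where $d=|I|\leq5$. Put $s_i=e^{2\pi\ii z_i}$. Let $Z_0$ and $Z_1$ be the even and odd rank parts of $Z^+$. Put $Z_2=Z^-$ and $Z_3=Z^-(p,-x,s)$.

A matrix $M\in\SL(2,\Z)$ with bottom row $(\mathsf c,\mathsf d)$ acts by
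$$
M(p,\tau,z)=\big(pe^{-\pi\ii\mathsf c\sum z_i^2/\mathsf j},\,M\tau,\,z/\mathsf j\big),\qquad\mathsf j=\mathsf c\tau+\mathsf d.
$$
It permutes the three functions $pg_\lambda$. This defines an action on the indices $1,2,3$, in which $\tau\mapsto-1/\tau$ exchanges $1$ and $2$. We let it fix the index $0$.

\begin{theorem}\label{orb}
We have $Z_\lambda=Z_\lambda^\circ A_\lambda$ for $\lambda=0,1,2$, where
\begin{align*}
Z_0^\circ&=\prod_{n\geq1}(1-x^{2n})^{-3}\prod_i\bigg((1-s_i^2)\prod_{n\geq1}\frac{(1-x^{2n}s_i^2)(1-x^{2n}s_i^{-2})}{(1-x^{2n})^2}\bigg)^{-1/8},\\
Z_1^\circ&=Z_0^\circ\cdot2^5p\,T_1^{-1/2}\prod_i\big(\vartheta_2(z_i)\vartheta_3(z_i)\big)^{1/2},\\
Z_2^\circ&=Z_0^\circ\cdot(xT_2)^{-1/2}\prod_i\big(2s_i^{1/2}\vartheta_1(z_i)\vartheta_3(z_i)\big)^{1/2}.
\end{align*}
The coefficients of the $A_\lambda$ are holomorphic in $(\tau,z)$ and even in each $z_i$. The group $\SL(2,\Z)$ permutes $A_0,\ldots,A_3$ as it permutes their indices.
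\end{theorem}

Let $\vartheta_0$ be the odd theta function, normalized by $\vartheta_0\sim2\pi\ii z$. Let $\wp$ be the Weierstrass function, normalized by $\wp\sim(2\pi\ii z)^{-2}$. Let $\wp_\lambda$ be its translate by the zero of $\vartheta_\lambda$, and put $e_\lambda=\wp_\lambda(0)$ for $\lambda\neq0$. A prime denotes $s\,\partial/\partial s$, and $\zeta_\lambda=\vartheta_\lambda'/\vartheta_\lambda$. Then $\zeta_\lambda'+\wp_\lambda$ is independent of $\lambda$ and $z$. For $\{\lambda,\mu,\nu\}=\{1,2,3\}$, the addition formula and the heat equation give
\begin{equation}\label{ell}
\begin{gathered}
(\zeta_\lambda-\zeta_0)^2=\wp_\lambda+\wp+e_\lambda,\qquad(\zeta_\lambda-\zeta_\mu)^2=\wp_\lambda+\wp_\mu+e_\nu,\\
\zeta_\lambda-\zeta_0=\frac{\wp'}{2(\wp-e_\lambda)},\quad\partial_x\log\vartheta_\lambda=\zeta_\lambda^2-\wp_\lambda+e_\lambda,\quad\partial_x\log T_\lambda=-12e_\lambda.
\end{gathered}
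\end{equation}
In sums and products over $i$, these functions are evaluated at $z_i$.

\begin{proof}
\emph{Step 1: the equations are covariant.} Put $F_2=F(p,x,-s)$ and $\Lambda_2=\Lambda(p,x,-s)-\rho^2/3$. From the definition of $c_d$,
$$
\sum_{a,k}(-1)^{\sum k_i}\frac{c_d(a-|k|^2;e^\hbar)}{\cosh^2(\hbar/2)}\,x^as^k=g_2\,(1+\hbar^2\mathsf G+\cdots),\qquad\mathsf G=\frac{E_2(\frac\tau2)-4E_2(\tau)}{12},
$$
where $E_2$ is the Eisenstein series. By Proposition \ref{trace}, $F_2=F_2^\circ\Phi_2$. Moreover $\Lambda_2-\Lambda_2^\circ$ is the sum defining $\log\Phi_2$, with $g_2$ replaced by $m^2g_2\mathsf G$. Here the rank zero terms are
\begin{align*}
F_2^\circ&=\mathrm{const}\cdot\eta^{-6}T_2^{-1/2}\prod_i\Big(\frac{\vartheta_1\vartheta_3}{\vartheta_0\vartheta_2}\Big)^{1/4},\\
\Lambda_2^\circ&=-\frac{8-d}8\,e_2-\frac1{16}\sum_i(\wp_0-\wp_1+\wp_2-\wp_3).
\end{align*}

The terms of positive rank are Hecke transforms \cite{EZ} for $\Gamma_0(2)$ in the variable $\tau/2$, of weights $0$ and $2$. Put $\mathsf k=\mathsf c/(\pi\ii\mathsf j)$. If $M$ fixes the index $2$, then $\mathsf j^{-2}\mathsf G\circ M=\mathsf G-\mathsf k$. Hence $\Phi_2\circ M=\Phi_2$, and
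\begin{equation}\label{cov}
\begin{aligned}
\log F_2\circ M&=\log F_2+(\tfrac d4-3)\log\mathsf j+\mathrm{const},\\
\mathsf j^{-2}\Lambda_2\circ M&=\Lambda_2-\mathsf k\,\partial_p\log F_2.
\end{aligned}
\end{equation}
For other $M$, we use \eqref{cov} with the permuted index on the right to define $F_1,F_3,\Lambda_1,\Lambda_3$. Put $U_\lambda^\pm=\log(F_\lambda(p)\pm F_\lambda(-p))$ and
$$
W_\lambda^\pm=\square U_\lambda^\pm+2|\nabla U_\lambda^\pm|^2-6\,\frac{(F_\lambda\Lambda_\lambda)(p)\pm(F_\lambda\Lambda_\lambda)(-p)}{F_\lambda(p)\pm F_\lambda(-p)}.
$$

By the chain rule,
$$
|\nabla(f\circ M)|^2=\mathsf j^{-2}|\nabla f|^2\circ M,\qquad\square(f\circ M)=\mathsf j^{-2}(\square f)\circ M+\tfrac d2\,\mathsf k\,\partial_p(f\circ M).
$$
So the coefficient of $\mathsf k\,\partial_pU$ in $\mathsf j^{-2}W_\lambda^\pm\circ M$ is $-\frac d2+2(\frac d4-3)+6=0$. Thus $\SL(2,\Z)$ permutes the $W_\lambda^\pm$ with weight $2$.

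The $p^r$-coefficients of $\Phi_\lambda$ and $\Lambda_\lambda-\Lambda_\lambda^\circ$ are holomorphic. After division by $\prod_i\vartheta_\lambda^r$, they are even elliptic functions of each $z_i$. For odd $r$ they are therefore divisible by $g_\lambda$. In particular $P^-_\lambda=(\Phi_\lambda(-p)-\Phi_\lambda(p))/(pg_\lambda)=1+O(p^2)$ has holomorphic coefficients.

\emph{Step 2: rank zero.} Let $\psi_0=0$ and $\psi_\lambda=\log p-\frac12\log T_\lambda+\frac12\sum_i\log(\vartheta_\mu\vartheta_\nu)$. Expanding the products shows $Z_0^\circ Z_2^\circ=F_2^\circ$, and $\log(e^{-2\rho}Z_0^\circ/Z_2^\circ)=-\psi_2+\mathrm{const}$. Comparing poles and the expansions at $z=0$ gives $(\zeta_1+\zeta_3-\zeta_0-\zeta_2)^2=\wp_0+\wp_1+\wp_2+\wp_3-4e_2$. Together with \eqref{ell}, this yields
$$
|\nabla\psi_2|^2=6e_2-\frac14\sum_i(\wp_1+\wp_3+e_2)=W_2^+\big|_{p=0}.
$$
So $(Z_0^\circ,Z_2^\circ)$ solves \eqref{E1} and \eqref{E2} at $p=0$.

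Suppose two solutions $\psi$ of \eqref{E2} differ by a series with leading monomial $e^v$. The leading term of the difference of the two equations gives
\begin{equation}\label{reson}
\ell(v)=0.
\end{equation}
Since $\ell>0$ on the non-zero classes of rank zero in $L_+$, the rank zero terms of $Z_0$ and $Z_2$ are as stated.

\emph{Step 3: the first equation.} By Lemma \ref{basic}(4), $Z_0$ is even and $Z_1$ is odd in $x$, and $Z_2,Z_3$ are even in $p$. The even part of $\sfQ F$ in $p$ is that of $F_2$. The odd part is that of $F_3=F_2(p,-x,s)$. The $p^1$-term of \eqref{E1} and the identity $T_1T_2T_3=-2^{12}$ give $Z_1^\circ$.

Let $\overline A_\lambda$ be $Z_\lambda$ divided by its leading term in $p$. Equation \eqref{E1} and its image under $x\mapsto-x$ read
$$
\overline A_0\overline A_2=P_2,\qquad\overline A_0\overline A_3=P_3,\qquad\overline A_1\overline A_2=P_3^-,\qquad\overline A_1\overline A_3=P_2^-.
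$$
Hence $\Pi=P_2P_2^-=P_3P_3^-$. So $\Pi$ is invariant under the stabilizers of both indices $2$ and $3$, and these generate $\SL(2,\Z)$. This proves the last two assertions of the theorem.

The $A_\lambda$ satisfy the same four equations. So there is a series $h=O(p^2)$, even in $p$, with
$$
(\overline A_0,\overline A_1,\overline A_2,\overline A_3)=(e^hA_0,\,e^hA_1,\,e^{-h}A_2,\,e^{-h}A_3).
$$
Suppose $h\neq0$, and let $h_1$ be its lowest term in $p$, of degree $r$. At this stage $h_1$ is only a Laurent series in $x$, with coefficients Laurent series in the $s_i$.

\emph{Step 4: the second equation.} For $\{\lambda,\mu,\nu\}=\{1,2,3\}$ define
$$
R_{\lambda\mu}=W_\nu^--\big|\nabla\big(\psi_\lambda-\psi_\mu+\log(A_\lambda/A_\mu)\big)\big|^2=R_{\mu\lambda}.
$$
These series are permuted by $\SL(2,\Z)$ with weight $2$. Put $\mathcal D_{\lambda\mu}f=4\,\nabla(\psi_\lambda-\psi_\mu)\cdot\nabla f$. The odd rank part of Theorem \ref{lefschetz} is equation \eqref{E2} for the pair $(Z_1,Z_2)$. Together with its image under $x\mapsto-x$, it gives
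\begin{equation}\label{lin}
R_{1\mu}=\mathcal D_{1\mu}h_1+O(p^{r+2}),\qquad\mu=2,3.
\end{equation}

Put $\Theta=(p\prod_i\vartheta_0)^r$ and $Y_i=\wp(z_i)$. The $p^r$-term of $R_{1\mu}$ is $\Theta$ times an even elliptic function of each $z_i$. Its only poles come from first derivatives of the logarithms of the leading terms, so they are at most simple and lie at half-periods. An even elliptic function has even order there. So this term lies in the space $\mathcal P$ of products of $\Theta$ with polynomials in the $Y_i$ whose coefficients are holomorphic in $\tau$.

By \eqref{ell}, $2(\zeta_\lambda-\zeta_\mu)\wp'=4(e_\lambda-e_\mu)(\wp-e_\nu)$ and
$$
2\zeta_0(\zeta_\lambda-\zeta_\mu)-\partial_x\log(\vartheta_\lambda/\vartheta_\mu)=-2(e_\lambda-e_\mu).
$$
It follows that
$$
\Theta^{-1}\mathcal D_{\lambda\mu}\Theta=4(e_\lambda-e_\mu)\,\mathcal E_\nu,\qquad\mathcal E_\nu=\sum_i(Y_i-e_\nu)\frac\partial{\partial Y_i}+\frac{r(6-d)}2.
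$$
Since $d<6$, both $\mathcal E_\nu$ and $\mathcal E_\nu+1$ are invertible on polynomials.

We claim that $h_1\in\mathcal P$. Let $h'\in\mathcal P$ solve \eqref{lin} for $\mu=2$, and put $f=(h_1-h')/\Theta$. Then $\mathcal E_3f=0$ and $\mathcal E_2f$ is a polynomial. The identity $(\mathcal E_3+1)\mathcal E_2=(\mathcal E_2+1)\mathcal E_3$ gives $\mathcal E_2f=0$. So $f$ is killed by $\sum_i\partial/\partial Y_i$ and is homogeneous of negative degree.

The leading coefficient of $f$ in $x$ is a Laurent series in the local coordinates $(Y_i-\frac1{12})|_{x=0}=s_i/(1-s_i)^2$, with the same two properties. Looking at the most negative power of each coordinate, the first property shows that it has no poles. The second then shows that it vanishes. This proves the claim.

Thus $h_1$ is the unique solution in $\mathcal P$ of either equation \eqref{lin}. So it is invariant under the stabilizer of the index $1$. Let $h_2,h_3\in\mathcal P$ be its conjugates under $\SL(2,\Z)$. By covariance, $\mathcal D_{\lambda\mu}h_\lambda$ is the $p^r$-term of $R_{\lambda\mu}$ for all $\lambda\neq\mu$. But $R_{\lambda\mu}$ is symmetric in its indices and $\mathcal D_{\lambda\mu}$ is skew. Hence $\mathcal D_{\lambda\mu}(h_\lambda+h_\mu)=0$, and $h_\lambda+h_\mu=0$ for all three pairs. So $h_1=0$, a contradiction.
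\end{proof}

\subsection{Partition functions for $K3$ surfaces}\label{sec:K3}

Setting $z_i=0$ turns $\Phi_\lambda$, and hence $A_\lambda$, into the same series in one variable fewer. So for $J=\varnothing$, Theorem \ref{orb} gives
\begin{equation}\label{minus}
\widetilde Z^-=\Big(Z^-\big/\prod_{i\in I}K^-(s_i)\Big)\Big|_{s=1}.
\end{equation}
Whenever \eqref{minus} holds, Proposition \ref{w2} gives
\begin{equation}\label{plus}
\widetilde Z_I^+=\Big(Z^+\big/\prod_{i\in I}K^+(s_i)\Big)\Big|_{s=-1}.
\end{equation}
Now $Z_0^\circ/\prod_i K^+(s_i)$ equals $\prod_n(1-x^{2n})^{-3}$ at $s=\pm1$, and $\vartheta_2\vartheta_3=1$ at $z=\frac12$. This proves Theorem \ref{mainthm} for $J=\varnothing$ on the model surface. It remains to add the twist.

\begin{lemma}\label{flux}
Let $|J|\geq2$. Take the series $Z_0$ and $Z_2$ of the model $(\varnothing,I\cup J)$, and divide them by $\prod_{i\in J}K^+(x/s_i)$ and $\prod_{i\in J}K^-(x/s_i)$ respectively. Then substitute $p\mapsto px^{|J|/4}$ and $s_i=x$ for $i\in J$. The results are the series $Z^+$ and $Z^-$ of the model $(J,I)$.
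\end{lemma}
\begin{proof}
For $i\in J$ let $\alpha_i=\delta-v(\sfS_i)$, so that $e^{\alpha_i}=x/s_i$. The substitution is the orthogonal projection $v\mapsto\bar v$ along the $\alpha_i$, given by $\bar a=a+\sum_Jk_i+|J|r/4$. The even rank sublattice is the orthogonal sum of the $\Z\alpha_i$ and the lattice $L$ of the model $(J,I)$, and the two functions $\ell$ agree on $L$.

The odd rank terms of $\log F_2$ and $\Lambda_2$ are divisible by $g_2$, so they vanish at $s_i=x$. Remove the contributions of the $\alpha_i$ from the even rank terms. By \eqref{gauss}, what remains restricts to $\sfQ\log F$ and $\sfQ\Lambda$ of the model $(J,I)$, up to a constant in the second case. On that lattice $\sfQ$ is multiplicative. So the substituted series satisfy \eqref{E1}.

For \eqref{E2}, use the normal coordinates $u_i=\log(x/s_i)$, in which $\square=\overline\square-\sum\partial^2/\partial u_i^2$. By Theorem \ref{orb}, the function $\psi$ of the pair $(Z_0,Z_2)$ is regular and even in each $u_i$. Likewise $U=-\frac14\sum\log\tanh(-u_i/2)+\widehat U$ with $\widehat U$ regular and even. At $u=0$, the terms $-\partial^2\widehat U/\partial u_i^2$ of $\square U$ cancel the cross terms of $2|\nabla U|^2$. The terms depending only on $u$ contribute a constant. So the substituted series satisfy \eqref{E2} up to a constant, which is zero by comparing constant terms.

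It remains to prove uniqueness. Both solutions are supported on the projection of $L_+$. Let $v$ be a generator of $L_+$. If $r=0$, then $\ell(\bar v)>0$ unless $\bar v=0$. If $r>0$, the inequality $ra\geq|k|^2-1$ gives
$$
\ell(\bar v)\geq r-\frac2r+\sum_{i\in I}\Big(\frac{2k_i^2}r+k_i\Big)+\sum_{i\in J}\frac{(r+2k_i)^2}{2r}.
$$
As $|I|\leq3$, it follows that $\ell(\bar v)>0$, except when $|J|=2$ and $e^{\bar v}=px^{-1/2}$, where $\ell(\bar v)=0$. So by \eqref{reson}, the two solutions agree unless $|J|=2$ and they first differ at a power of $px^{-1/2}$.

Such powers do not occur in $Z^+$ of the model $(J,I)$, because all generators of its monoid have even rank. To see that they do not occur in the substituted series, we may set $s_i=1$ for $i\in I$ and thus assume $I=\varnothing$.

Sums of two and of four classes $C_i$ are equivalent modulo $2$ under $O^+(H^2(S,\Z))$; see Section \ref{sec:Sdual}. By Proposition \ref{deform} and the untwisted case, $A_0[\varnothing,J]$ is the same for $|J|=2$ and $|J|=4$. Applying $\tau\mapsto-1/\tau$ as in \eqref{swap} below, which uses only Theorem \ref{orb}, the same holds for $A_0[J,\varnothing]$. For $|J|=4$, the inequality shows that no power of $px^{-1/2}$ occurs.
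\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
The systems $(C_1,\ldots,C_5)$ form one orbit under $O^+(H^2(S,\Z))$ \cite{Nik}. By Proposition \ref{deform} we may therefore work on the model surface, with a polarization depending on the coefficient considered.

The case $J=\varnothing$ was proved above. For $|J|\geq2$, the operation of Lemma \ref{flux} removes the factors with $i\in J$ from $Z_0^\circ$ and $Z_2^\circ$. Applied to $(J,I)$ and $(J,\varnothing)$, the lemma gives \eqref{minus} and the formula in type $C_n$. Equation \eqref{plus} then gives the formula in type $D_n$.
\end{proof}

\subsection{$S$-duality for $K3$ surfaces}\label{sec:Sdual}

The group $O^+(H^2(S,\Z))$ surjects onto the orthogonal group of the quadratic form $\xi^2/2$ on $H^2(S,\Z_2)$ \cite{Nik}. By Witt's theorem, the orbit of a linearly independent tuple in $H^2(S,\Z_2)$ is determined by the form on its span. Call $\xi$ \emph{odd} if $\xi^2/2$ is odd.

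\begin{proof}[Proof of Theorem \ref{maincor}]
The transformation $\tau\mapsto-1/\tau$ sends the point defining $A_\lambda[J,I]$ at $\tau$ to the point defining $A_\lambda[I,J]$ at $-1/\tau$, up to signs of the $z_i$. So Theorem \ref{orb} gives
\begin{equation}\label{swap}
A_0[J,I](-1/\tau)=A_0[I,J](\tau),\qquad A_2[J,\varnothing](-1/\tau)=A_1[\varnothing,J](\tau).
\end{equation}

Every class in $H^2(S,\Z_2)$ is equivalent to some $C_J$ with $|J|\in\{0,2,3\}$. We have $T_2(-1/\tau)=T_1(\tau)$ and $\eta(-1/\tau)=(\tau/\ii)^{1/2}\eta(\tau)$. So the first formula follows from Theorem \ref{mainthm}. The second follows by Fourier inversion on $H^2(S,\Z_2)\cong\Z_2^{22}$.

In type $D_n$, for $\xi,\xi'\in H^2(S,\Z)$ put
$$
\mathsf Y(\xi,\xi')=\eta^3\sum_\gamma(-1)^{\gamma\cdot\xi'}\,\sfZ^{D_n}_{\xi\mathfrak s+\gamma\mathfrak v}.
$$
We have $\mathfrak s^2=n/4$, $\mathfrak s\cdot\mathfrak v=1/2$ and $\mathfrak v^2=1$. So the third formula is equivalent to
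\begin{equation}\label{Dn}
\mathsf Y(\xi,\xi')(-1/\tau)=\ii^{\,n\,\xi\cdot\xi'}\,\mathsf Y(\xi',\xi)(\tau)\qquad\text{for all }\xi,\xi'.
\end{equation}
Since $2\mathfrak s=n\mathfrak v$ in $\pi_1G$, the validity of \eqref{Dn} depends only on $\xi,\xi'$ modulo $2$.

Reversing the orientation replaces $\gamma$ by $\gamma+\xi$. So both sides vanish if $\xi\cdot\xi'$ is odd, and we assume it is even. Suppose first that $\xi,\xi'$ are not both odd, and are not equal and non-zero modulo $2$. Then the pair is equivalent to some $(C_J,C_I)$ with $I,J$ disjoint of sizes in $\{0,2,3\}$, and \eqref{Dn} follows from \eqref{swap}.

For the remaining pairs we use $\tau\mapsto\tau+1$. A bundle of flux $w$ has $c_2\equiv-w^2$ mod $2$, as one checks on sums of line bundles. An orthogonal object differs from its reflexive hull by an even number of points, because points are symplectic. So $a\equiv-n\xi^2/4-\xi\cdot\gamma$ mod $2$, which gives
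$$
\mathsf Y(\xi,\xi')(\tau+1)=e^{-\pi\ii n\xi^2/4}\,\mathsf Y(\xi,\xi'')(\tau),\qquad\xi''=\xi+\xi'.
$$
The pairs $(\xi,\xi'')$ and $(\xi'',\xi')$ have already been treated. In particular, this formula determines the remaining partition functions and shows that they are holomorphic.

In $\mathrm{PSL}(2,\Z)$, the standard generators satisfy $\mathrm S=\mathrm{TSTST}$. Applying the five factors in turn leads through the pairs
$$
(\xi,\xi')\to(\xi,\xi'')\to(\xi'',\xi)\to(\xi'',\xi')\to(\xi',\xi'')\to(\xi',\xi).
$$
The accumulated phase is $\exp\frac{\pi\ii n}4\big(2\xi''^2-\xi^2-\xi''^2-\xi'^2\big)=\ii^{\,n\,\xi\cdot\xi'}$. This proves \eqref{Dn}.
\end{proof}

\end{document}
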